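# Measuring discrete variable representation Hamiltonians with polylogarithmically many circuits and no entangling gates

Claude

*Autonomous unpublished manuscript*

## Abstract

Variational quantum eigensolvers based on a discrete variable representation (DVR) must measure a dense kinetic energy matrix. For $n$ qubits and error $\epsilon$, existing shallow schemes use entangled bases and a number of circuits that grows as a power of $1/\epsilon$. Here, we show that $O(n^2\log^4(1/\epsilon))$ circuits suffice, each a single layer of one-qubit rotations, with $O(n^2/\epsilon^2)$ shots in total. With up to $n-1$ CNOT gates per circuit, the count falls to $O(n\log^4(1/\epsilon))$. These bounds hold for the Colbert–Miller grids and for the non-uniform Gauss–Legendre and Gauss–Jacobi grids of bending coordinates. For Colbert–Miller grids, we then determine the smallest number of entanglement-free circuits when shots are not counted. It is $\Theta(n\log(1/\epsilon))$ for $n\le\log_2(1/\epsilon)\le2^{n/4}$. Refining a grid at fixed physical accuracy therefore requires $\Theta(n^2)$ such circuits, whereas Pauli and Bell-type measurements require $\Omega(2^n)$.

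## I. Introduction

Vibrational energy levels can be computed by a variational quantum eigensolver (VQE) [1] in a DVR basis [2]. A grid of $N=2^n$ points occupies $n$ qubits, and any potential is read out in the computational basis. The difficulty lies in the kinetic energy, which couples every pair of points. Asnaashari, Bondarenko and Krems [3] showed that the Colbert–Miller matrices can be measured to error $\epsilon$ with $\mathrm{poly}(n,1/\epsilon)$ short circuits. They retain $O(1/\epsilon)$ bands and measure them in bases prepared by one Hadamard gate and CNOT gates. Their bounds add up to $O(n/\epsilon^2)$ circuits. The extended Bell measurements of Kondo *et al.* [4], applied to the same bands, reduce this to $O(n/\epsilon)$.

Fewer circuits are possible with other resources. On uniform grids, a quantum Fourier or sine transform [5] gives a constant number of circuits, but needs entangling gates or measurements with feed-forward [6]. Efficient Jacobi transforms have recently been constructed [7] and are also entangling circuits. A pure state can be reconstructed from $O(n)$ settings [8], at the price of estimating all $N$ amplitudes.

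It is thus desirable to have a scheme that (i) adds no entangling gates, ancillas or feed-forward to the ansatz; (ii) uses a number of circuits polynomial in $n$ and $\log(1/\epsilon)$; and (iii) applies to non-uniform grids. Requirement (i) matters because the ansätze of Ref. [3] contain only 2 to 9 entangling gates. Requirement (ii) matters because $\epsilon$ is expressed in units of the grid kinetic energy, which grows as $4^n$ when a fixed interval is refined. Requirement (iii) arises for bending coordinates.

Here, we construct such a scheme. We also prove matching upper and lower bounds on the number of entanglement-free circuits, and show that no regrouping of Pauli or Bell-type measurements can satisfy (ii).

Several ingredients come from earlier work. The partition into smooth blocks is that of hierarchical matrices [9], which Nguyen, Kiani and Lloyd used for block encodings [10]. The factorization of exponentials over binary digits is standard for quantized tensor trains [11]. Our roots-of-unity identity extends the local decomposition of GHZ coherences by Gühne *et al.* [12]. Rank arguments for counting local settings were used by Gühne and Hyllus [13].

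Section II A presents the measurement scheme and Section II B determines the minimum number of circuits. Section III compares the results with other schemes and treats several coordinates. Two technical estimates are proved in the appendices.

## II. Theory

As in Ref. [3], a measurement scheme consists of circuits $V_1,\dots,V_K$ and real weights $w_{kz}$ assigned to their outcomes $z$. Its bias is at most $\epsilon$ for every state if and only if

$$
\Big\|H-\sum_{k=1}^K O_k\Big\|\le\epsilon,\qquad O_k=\sum_z w_{kz}\,V_k^\dagger|z\rangle\langle z|V_k, \tag{1}
$$

where $\|\cdot\|$ is the operator norm. We call $V_k$ a *product circuit* if it is a tensor product of one-qubit gates. We assume $\epsilon\le1/2$ and write $L=\log_2(1/\epsilon)$.

The diagonal of $H$, including the potential, takes one computational-basis circuit and is sampled as in any other scheme. For the remaining terms, let $W=\sum_k\|O_k\|$. Choosing circuit $k$ with probability $\|O_k\|/W$ gives a single-shot estimator bounded by $W$. Hence $W^2/\epsilon^2$ shots give standard error at most $\epsilon$.

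### A. Efficient measurement by product circuits

The grid points are labeled $x=0,\dots,N-1$, and qubit $j$ holds the binary digit of weight $2^j$. For mass $\mu$ and spacing $\Delta x$, the energy unit is $E_0=\hbar^2/(2\mu\Delta x^2)$. For $x\ne y$, all Hamiltonians considered here have $H_{xy}=(-1)^{x-y}G_{xy}$, where

$$
G_{xy}=F(\vartheta_x-\vartheta_y)-\chi F(\vartheta_x+\vartheta_y),\qquad F(d)=\frac{2}{S(d)^2},\qquad S(d)=\frac{\sin\kappa d}{\kappa}, \tag{2}
$$

and $S(d)=d$ if $\kappa=0$. The parameters are as follows.

| Grid | $\kappa$ | $\chi$ | $\vartheta_x$ |
|---|---|---|---|
| Line $(-\infty,\infty)$ | $0$ | $0$ | $x+1$ |
| Radial $(0,\infty)$ | $0$ | $1$ | $x+1$ |
| Finite interval | $\pi/(2N+2)$ | $1$ | $x+1$ |
| Gauss–Jacobi | $\pi/(2\rho)$ | $1$ | $\rho\theta_x/\pi$ |

The first three rows are the Colbert–Miller grids [2]. In the last row, $\theta_0<\dots<\theta_{N-1}$ are the zeros of $P_N^{(\alpha,\beta)}(\cos\theta)$ in $(0,\pi)$, with fixed $\alpha,\beta>-1$, and $\rho=N+(\alpha+\beta+1)/2$. The unit is then $E_0=B_{\rm rot}(\rho/\pi)^2$ for rotational constant $B_{\rm rot}$. The Gauss–Legendre grid has $\alpha=\beta=0$.

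A $Z$ gate on qubit 0 removes the sign $(-1)^{x-y}$. It therefore suffices to measure $G$, with $G_{xx}=0$.

Let $I$ and $J$ be intervals of grid indices with $d=\min J-\max I>0$. We call them *separated* if each one that contains more than one point lies at least $b$ times its length from the other and from the points $-1$ and $N$. Let $c_I$ be the center of $I$, and let $\xi_I(x)=(x-c_I)/|I|$. Appendix A shows that there are constants $C$ and $b\in\mathbb N$, independent of $N$, such that on every separated pair

$$
G_{xy}=g\big(\xi_I(x),\xi_J(y)\big),\qquad |g(z,z')|\le C/d^2\quad\text{for }|z|,|z'|\le2, \tag{3}
$$

where $g$ is holomorphic and depends on the pair.

Our aim is to show that every Hermitian matrix with property (3) satisfies Eq. (1) with $W=O(n)$ and

$$
K=O\big(n^2L^2\min(n,L)^2\big)\quad\text{product circuits,} \tag{4}
$$

or, alternatively, with $W=O(n)$ and

$$
K=O\big(nL^2\min(n,L)^2\big)\quad\text{circuits of at most }n-1\text{ CNOT gates.} \tag{5}
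$$

The circuits depend only on $n,\epsilon,b$ and $C$. The matrix enters only through the weights.

We first partition the matrix. For $x<y$, let $m$ be the highest bit in which they differ, so that

$$
x=2^{m+1}h+u,\qquad y=2^{m+1}h+2^m+v,\qquad 0\le u,v<2^m. \tag{6}
$$

Call a dyadic subinterval of $[0,2^m)$ admissible if it is a single point or lies at least $b$ times its length from both $-1$ and $2^m$. The maximal admissible intervals partition $[0,2^m)$. There are at most $4b+2$ of each length, because the parent of a maximal interval is inadmissible and hence close to an end.

Applying this partition to $u$ and to $v$ tiles the upper triangle of $G$ by separated rectangles $I\times J$. The tiling is the same for every $h$. On each rectangle, $d\ge\max(|I|,|J|)$ and $y-x\le3d$.

We next expand $g$ in plane waves, using the arcsine substitution of van Apeldoorn *et al.* [14]. By Cauchy's estimate, the coefficient of $z^kz'^{k'}$ in $g$ has modulus at most $Cd^{-2}2^{-k-k'}$. For real $|z|\le1/2$, put $Y=\sin(\pi z/2)$, so that $|Y|\le2^{-1/2}$. Then

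$$
z^k=\Big(\frac2\pi\arcsin Y\Big)^k=\sum_{p\ge k}a_{kp}Y^p,\qquad Y^p=\sum_{|\nu|\le p}b_{p\nu}e^{i\pi\nu z/2},
$$

with $a_{kp}\ge0$, $\sum_pa_{kp}=1$ and $\sum_\nu|b_{p\nu}|=1$. Keeping $p\le D$ in both variables gives, for real $|z|,|z'|\le1/2$,

$$
\Big|g(z,z')-\sum_{|\nu|,|\nu'|\le D}\gamma_{\nu\nu'}e^{i\pi(\nu z+\nu'z')/2}\Big|\le\frac{4C}{d^2}2^{-D/2},\qquad |\gamma_{\nu\nu'}|\le\frac{C}{d^2}\lambda_\nu\lambda_{\nu'}. \tag{7}
$$

Here $\lambda_\nu=\sum_k\sum_{p\le D}2^{-k}a_{kp}|b_{p\nu}|$ does not depend on the rectangle, and $\sum_\nu\lambda_\nu\le2$.

Let $\tilde G$ be the Hermitian matrix obtained by discarding rectangles with a side longer than $s$ and using Eq. (7) on the others. The discarded elements have $y-x>s$ and modulus at most $9C/(y-x)^2$. The norm of a Hermitian matrix is at most its largest absolute row sum, so

$$
\|G-\tilde G\|\le\frac{18C}{s}+120\,C\,2^{-D/2}. \tag{8}
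$$

This is at most $\epsilon$ for integers $s=O(1/\epsilon)$ and $D=O(L)$.

A plane wave restricted to a dyadic interval is a product state: its high bits are fixed, and its phase factorizes over the low bits. After summation over $h$, the matrix $\tilde G$ is therefore a sum of terms

$$
\Gamma\otimes|\phi\rangle\langle\phi'|+\text{h.c.} \tag{9}
$$

Here $\Gamma$ is diagonal on the qubits above $m$. The states $|\phi\rangle$ and $|\phi'\rangle$ are normalized product states of qubits $0,\dots,m$, with $|\phi_m\rangle=|0\rangle$ and $|\phi'_m\rangle=|1\rangle$.

For each $m$ there are $O(\min(n,L)^2)$ retained pairs of intervals and $(2D+1)^2$ pairs of frequencies. Since $d^2\ge|I||J|$, Eq. (7) gives $\|\Gamma\|\le C\lambda_\nu\lambda_{\nu'}(|I||J|)^{-1/2}$. The sum of $\|\Gamma\|$ at fixed $m$ is thus at most

$$
4C(4b+2)^2\big(1-2^{-1/2}\big)^{-2}=O(1).
$$

To measure a term (9), we complete each one-qubit factor to

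$$
U_j(\zeta)=|\phi_j\rangle\langle\phi'_j|+\zeta\,|\phi_j^\perp\rangle\langle\phi_j'^\perp|,
$$

which is unitary for $|\zeta|=1$. The tensor product of these matrices is a polynomial of degree $m+1$ in $\zeta$, with constant term $|\phi\rangle\langle\phi'|$. Hence

$$
|\phi\rangle\langle\phi'|=\frac1{m+2}\sum_{\zeta^{m+2}=1}\ \bigotimes_{j\le m}U_j(\zeta). \tag{10}
$$

Each $U_j(\zeta)$ has an orthonormal eigenbasis. We measure qubit $j\le m$ in that basis and the higher qubits in the computational basis. The weight of an outcome is $2/(m+2)$ times the real part of the product of $\Gamma_{hh}$ and the observed eigenvalues. Each term (9) thus takes $m+2$ product circuits and adds at most $2\|\Gamma\|$ to $W$. Summing over $m$ proves Eq. (4).

To prove Eq. (5), choose for each $j<m$ a one-qubit operator $R_j$, Hermitian with eigenvalues $+1$ and $-1$, that maps $|\phi'_j\rangle$ to $|\phi_j\rangle$ up to a phase. It is the half-turn about the bisector of the two Bloch vectors. Controlled by qubit $m$, it is one CNOT gate conjugated by a one-qubit gate. These $m$ gates transform the term (9) into

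$$
(\Gamma_1\otimes X_m+\Gamma_2\otimes Y_m)\otimes\bigotimes_{j<m}|\phi_j\rangle\langle\phi_j|, \tag{11}
$$

where $\Gamma_1$ and $\Gamma_2$ are real, diagonal and of norm at most $\|\Gamma\|$. Two circuits per term now suffice, which proves Eq. (5).

### B. Minimum number of product circuits

Let $K_*$ be the smallest number of product circuits for which Eq. (1) holds, with no restriction on $W$. For each of the three Colbert–Miller grids and any potential, we show that

$$
c\,L\min(n,L)\le K_*\le c'\,n(n+L), \tag{12}
$$

where $c,c'>0$ are absolute constants. The upper bound holds for all $L\ge1$, and the lower bound for $1\le L\le2^{n/4}$. In particular, $K_*=\Theta(nL)$ for $n\le L\le2^{n/4}$.

We begin with the upper bound. With $P=\pi/\kappa$, the expansion $F(d)=2\sum_{k\in\mathbb Z}(d+kP)^{-2}$ gives, for $0<d<P$,

$$
F(d)=\int_0^\infty\omega(t)\big[e^{-td}+e^{-t(P-d)}\big]dt,\qquad\omega(t)=\frac{2t}{1-e^{-Pt}}. \tag{13}
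$$

For $\kappa=0$, the second exponential is absent and $\omega=2t$. Define $q_j=e^{-2^jt}$, $|e_j\rangle=|0\rangle+q_j|1\rangle$, $|\bar e_j\rangle=q_j|0\rangle+|1\rangle$, and

$$
A_j=|\bar e_j\rangle\langle e_j|,\qquad B_j=|e_j\rangle\langle e_j|,\qquad \bar B_j=|\bar e_j\rangle\langle\bar e_j|.
$$

By Eq. (6), $y-x=1+(2^m-1-u)+v$. Up to a diagonal matrix, it follows that

$$
\begin{aligned}
G=\int_0^\infty\omega(t)\Big\{&\sum_{m=0}^{n-1}\Big[|0\rangle\langle1|_m\otimes\Big(e^{-t}\bigotimes_{j<m}A_j+e^{-(P+1-2^{m+1})t}\bigotimes_{j<m}A_j^\dagger\Big)+\text{h.c.}\Big]\\
&-\chi e^{-2t}\Big(\bigotimes_{j<n}B_j+\bigotimes_{j<n}\bar B_j\Big)\Big\}\,dt.
\end{aligned} \tag{14}
$$

For $\kappa=0$, the second term in each round bracket is absent.

We replace $q_j$ by $1/p_D(2^jt)$, where $p_D(t)=\sum_{k\le D}t^k/k!$. This approximation satisfies [15]

$$
0\le 1/p_D(t)-e^{-t}\le2^{-D}\qquad(t\ge0). \tag{15}
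$$

Indeed, $e^t-p_D\le2^{-D}p_De^t$ holds coefficient by coefficient, because $\sum_{i\le D}\binom ki\ge2^D$ for $k>D$.

Each matrix element in Eq. (14) has at most four terms. Each term contains at most $2n$ factors $q_j\in[0,1]$ and a prefactor at most $e^{-t}$. Since $\int\omega e^{-t}dt<4$, the replacement changes the operator by at most $32nN2^{-D}$ in norm. We take $D=\lceil\log_2(64nN/\epsilon)\rceil=O(n+L)$, so that this error is at most $\epsilon/2$.

After the replacement, $A_j$, $B_j$ and $\bar B_j$ are scalar functions times matrix polynomials in $t$ of degree at most $2D$. An integral in a finite-dimensional space lies in the span of finitely many values of its integrand. It therefore suffices to approximate the tensor products in Eq. (14), at finitely many $t$ and to arbitrary accuracy, within the complex span of operators diagonal in our bases. This span is closed under adjoints. Taking the Hermitian part at the end makes the weights real.

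Let $M_j(t)=\sum_{k\le2D}M_{jk}t^k$ be one of the three families of polynomials. We use a degeneration of the kind familiar from border rank [16]. For $\eta>0$, set

$$
Q_j(\zeta)=\sum_{k\le2D}\eta^{-k}\big(M_{jk}\zeta^k+M_{jk}^\dagger\zeta^{4D+1-k}\big). \tag{16}
$$

Then $Q_j(\eta t)\to M_j(t)$ as $\eta\to0$. On the unit circle, $\zeta^{-2D-1/2}Q_j(\zeta)$ is Hermitian, so each point of the circle defines a product basis.

For every $m\le n$, the polynomial $\bigotimes_{j<m}Q_j(\zeta)$ has degree less than $K_0=n(4D+1)+1$. By Lagrange interpolation, its value at $\eta t$ is a linear combination of its values at the $K_0$-th roots of unity. The same $K_0$ bases thus serve all $t$ and all $m$. This accounts for the products of $B_j$ and of $\bar B_j$.

For the products of $A_j$, we must also supply an operator on qubit $m$. Fix one root of unity and write $Q_j=\alpha_j+\beta_j\,\mathbf n_j\cdot\boldsymbol\sigma$, with real unit vectors $\mathbf n_j$. Choose unit vectors $\mathbf f_j\perp\mathbf n_j$, put $\mathbf n'_j=\mathbf n_j+\tau^{n-j}\mathbf f_j$, and let $Q'_j=\alpha_j+\beta_j\,\mathbf n'_j\cdot\boldsymbol\sigma$. Every qubit below $m$ is tilted less than qubit $m$ by at least one factor of $\tau$. As $\tau\to0$ at fixed $\eta$, we thus have, for all $m$ at once,

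$$
\tau^{m-n}\Big[\mathbf n'_m\cdot\boldsymbol\sigma\otimes\bigotimes_{j<m}Q'_j-\mathbf n_m\cdot\boldsymbol\sigma\otimes\bigotimes_{j<m}Q_j\Big]\longrightarrow\mathbf f_m\cdot\boldsymbol\sigma\otimes\bigotimes_{j<m}Q_j. \tag{17}
$$

The original basis and two orthogonal choices of the $\mathbf f_j$ therefore supply every operator on qubit $m$. The terms containing $A_j^\dagger$ follow by taking adjoints. We choose first $\eta$ and then $\tau$ so small that the additional error is below $\epsilon/2$. Including the computational basis, $K_*\le5K_0+1=5n(4D+1)+6$, which proves the upper bound.

For the lower bound, consider the elements connecting $x$ to its bitwise complement $\bar x=N-1-x$. An operator diagonal in a product basis is a linear combination of products of $\mathbf n_j\cdot\boldsymbol\sigma$ over subsets of the qubits. Only the full product flips every bit. Hence $\langle x|O_k|\bar x\rangle$ is a product of functions of the individual bits of $x$.

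Take $x=2^{n-1}+a+2a'$, where $a$ and $a'$ have base-4 digits 0 or 1 and $a+2a'<2^{n-1}$. These two numbers occupy the even and the odd bits, respectively. As a matrix indexed by $(a,a')$, each $\langle x|O_k|\bar x\rangle$ therefore has rank at most one. By Eq. (2), $G_{x\bar x}=F(1+2a+4a')-\chi F(N+1)$. Equation (1) thus implies that

$$
\mathcal M_{aa'}=S(1+2a+4a')^{-2} \tag{18}
$$

is within $\epsilon$, element by element, of a matrix of rank at most $K+1$. Appendix B shows that this forces $K=\Omega(L\min(n,L))$, which completes the proof of Eq. (12).

Nonlinear processing of the outcomes cannot evade this bound if mixed states are allowed. Suppose Eq. (1) fails for all weights on a given set of bases. By duality of the operator and trace norms, there are then two density matrices with identical statistics in these bases and energies more than $2\epsilon$ apart.

The limits in Eqs. (16) and (17) make $W$ very large, so this construction is not meant for sampling. For the line and radial grids, Eq. (14) also yields a scheme with small $W$. Beylkin and Monzón [17] give $O(L(n+L))$ positive pairs $(\omega_r,t_r)$ such that $\sum_r\omega_re^{-t_rd}$ approximates $2/d^2$ with relative error $\epsilon/10$ on $1\le d\le2N$. Using this sum in Eq. (14) causes an error at most $\epsilon$, by the row-sum bound.

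At level $m$, the norms of the resulting rank-one terms add up to $\sum_{u<2^m}\sum_r\omega_re^{-t_r(1+2u)}=O(1)$. The same holds for the products of $B_j$. Equation (10) then gives

$$
K=O\big(n^2L(n+L)\big)\ \text{product circuits},\qquad W=O(n). \tag{19}
$$

Equation (11) again saves a factor of $n$ if CNOT gates are allowed.

## III. Comparison and molecular applications

We first show that a power of $1/\epsilon$ is unavoidable for the earlier shallow bases. It suffices to consider the line grid, for which $|H_{xy}|=2/(x-y)^2$.

The Bell-type bases of Refs. [3,4] consist of states $(|x\rangle\pm e^{i\varphi}|x\oplus z\rangle)/\sqrt2$, with one bit string $z$ per circuit. Each circuit reaches one off-diagonal element of column 0. If $2K<N$, at least $K$ of the elements $H_{y0}$ with $1\le y\le2K$ are missed. The error is then at least $\sqrt K\cdot2/(2K)^2$, so

$$
K\ge\min\{N/2,\ (2\epsilon)^{-2/3}\}. \tag{20}
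$$

For Pauli bases, consider the function $x\mapsto H_{x\bar x}$. Its largest modulus is 2, and the sum of its squared moduli is below 9. Each Pauli basis contributes at most one Walsh function to its approximation. By the Cauchy–Schwarz inequality, a sum of $K$ Walsh functions is bounded by $\sqrt K$ times its root mean square. Thus $2-\epsilon\le\sqrt K(\epsilon+3N^{-1/2})$, and

$$
K\ge(\epsilon+3N^{-1/2})^{-2}. \tag{21}
$$

Now let the grid cover a fixed range, and require a fixed physical accuracy $\delta$. Then $\epsilon=\delta/E_0$ and $L=2n+O(1)$. The following table compares the circuit counts for the line grid.

| Scheme | CNOT gates | Circuits | Fixed range and $\delta$ |
|---|---|---|---|
| Any Pauli scheme, Eq. (21) | 0 | $\Omega(\min(\epsilon^{-2},N))$ | $\Omega(2^n)$ |
| Ref. [3] | $\le n-1$ | $O(n/\epsilon^2)$ | $\Omega(2^n)$, by Eq. (20) |
| Ref. [4] | $\le n-1$ | $O(n/\epsilon)$ | $\Omega(2^n)$, by Eq. (20) |
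| Eq. (5), $W=O(n)$ | $\le n-1$ | $O(nL^4)$ | $O(n^5)$ |
| Eq. (4), $W=O(n)$ | 0 | $O(n^2L^4)$ | $O(n^6)$ |
| Eq. (19), $W=O(n)$ | 0 | $O(n^2L(n+L))$ | $O(n^4)$ |
| Eq. (12), $W$ unrestricted | 0 | $O(n(n+L))$ | $\Theta(n^2)$ |

The scheme extends to $f$ coordinates with $n$ qubits each. Let $H=V+\sum_{i=1}^f\mu_iT^{(i)}$, where $V$ is diagonal and each $T^{(i)}$ has the form (2). Each coefficient $\mu_i$ may be any real function of the other coordinates, with $|\mu_i|\le1$ in a common energy unit. We measure register $i$ to error $\epsilon/f$ and the other registers in the computational basis. This takes $O(fn^2\log^4(f/\epsilon))$ product circuits, with $W=O(fn)$.

An example is an atom bound to a rigid diatomic molecule, such as Ar–HCl, at zero total angular momentum:

$$
H=T_R+\Big(B_{\rm rot}+\frac{\hbar^2}{2\mu R^2}\Big)\hat\jmath^{\,2}+V(R,\theta).
$$

The bound applies with a Colbert–Miller grid in $R$ and a Gauss–Legendre grid in $\theta$, for any potential energy surface.

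## IV. Conclusions

We have shown that DVR Hamiltonians can be measured without entangling gates by a number of circuits polynomial in $n$ and $\log(1/\epsilon)$. This improves the dependence on precision in Ref. [3] exponentially and extends the result to non-uniform angular grids. The gain comes from using the smoothness of the matrix elements in addition to their decay. For Colbert–Miller grids, the minimum number of product circuits is determined up to a constant factor when $n\le L\le2^{n/4}$.

The improvement concerns circuits and gates. Our shot bound, $O(n^2E_0^2/\delta^2)$, still grows under grid refinement. Where a Fourier transform is affordable, it uses fewer circuits and can have a much smaller variance for smooth states. The bounds are asymptotic, and we claim no saving for the four- and five-qubit examples of Ref. [3]. It remains open whether the optimal count in Eq. (12) can be reached with $W$ polynomial in $n$.

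## Appendix A: Smoothness of DVR matrices

This appendix derives Eq. (2) for Gauss–Jacobi grids and proves Eq. (3). Constants may depend on $\alpha$ and $\beta$, but not on $N$.

### 1. Gauss–Jacobi matrix elements

These elements are known [18], and we recall their derivation. With $X=\cos\theta$, the kinetic operator in units of $B_{\rm rot}$ is

$$
\mathcal L=-(1-X^2)\partial_X^2+[\alpha-\beta+(\alpha+\beta+2)X]\partial_X.
$$

Let $p=P_N^{(\alpha,\beta)}$. The DVR functions are $\ell_y/\sqrt{w_y}$, where $\ell_y=p(X)/[p'(X_y)(X-X_y)]$ and the quadrature weights are $w_y\propto[(1-X_y^2)p'(X_y)^2]^{-1}$.

Both $p$ and $\mathcal Lp$ vanish at the nodes. For $x\ne y$, this gives

$$
\sqrt{\frac{w_x}{w_y}}\,(\mathcal L\ell_y)(X_x)=(-1)^{x-y}\frac{2\sin\theta_x\sin\theta_y}{(\cos\theta_x-\cos\theta_y)^2}=\frac{(-1)^{x-y}}2\left[\frac1{\sin^2\frac{\theta_x-\theta_y}2}-\frac1{\sin^2\frac{\theta_x+\theta_y}2}\right].
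$$

Division by $(\rho/\pi)^2$ yields Eq. (2).

### 2. Analytic interpolation of the nodes

We show that there are a constant $c_0$ and a function $\Theta$, holomorphic for $c_0<\operatorname{Re}z<N-c_0$, such that

$$
|\vartheta_x-x|\le c_0,\qquad\vartheta_{x+1}-\vartheta_x\ge1/c_0,\qquad|\Theta(z)-z|\le c_0, \tag{A1}
$$

and $\Theta(x)=\vartheta_x$ at the integers of this strip. For uniform grids, $\Theta(z)=z+1$.

For Jacobi grids, we use three results from Ref. [19]:

- Uniformly in $x$, $\theta_x=[\pi x+O(1)]/N$ (Theorem 8.9.1).
- Both $N\theta_0$ and $N(\pi-\theta_{N-1})$ have positive limits (Theorem 8.1.2, applied at each end).
- By Eq. (4.24.2) there, $\psi=\sin^{\alpha+1/2}(\theta/2)\cos^{\beta+1/2}(\theta/2)\,p(\cos\theta)$ obeys

$$
\psi''+(\rho^2+U)\psi=0,\qquad U=\frac{1/4-\alpha^2}{4\sin^2(\theta/2)}+\frac{1/4-\beta^2}{4\cos^2(\theta/2)}. \tag{A2}
$$

The first result gives the first inequality in Eq. (A1). The second gives $\rho^2+U=O(N^2)$ between the extreme nodes. Sturm comparison then yields the second inequality.

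To construct $\Theta$, we use a Liouville–Green argument [20]. Differentiation shows that $e^{i\rho\theta}\Phi(\theta)$ solves Eq. (A2) if

$$
\Phi(\theta)=1+\int_0^\infty\frac{1-e^{-2\rho\tau}}{2\rho}\,U(\theta+i\tau)\,\Phi(\theta+i\tau)\,d\tau. \tag{A3}
$$

For real $a$ and $\tau$, $|\sin(a+i\tau)|^2\ge\sin^2a+\tau^2$. The integral of $|U|$ along a vertical line is therefore $O(1/\sin\operatorname{Re}\theta)$.

Put $\vartheta=\rho\theta/\pi$. On the strip $c_1<\operatorname{Re}\vartheta<\rho-c_1$, we have $\rho\sin\operatorname{Re}\theta\ge2c_1$. For a large constant $c_1$, the integral operator in Eq. (A3) thus has norm at most $1/3$ on bounded holomorphic functions. Iteration gives a holomorphic solution with $|\Phi-1|\le1/2$.

The function

$$
\varphi(\vartheta)=\frac{1}{2\pi i}\Big[\log\Phi(\theta)-\overline{\log\Phi(\bar\theta)}\Big]
$$

is holomorphic, real on the real axis, and bounded by $(\ln2)/\pi<1/4$. Narrow the strip by 1 on each side. Cauchy's estimate then gives $|\varphi'|<1/4$.

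On the real axis, $e^{i\rho\theta}\Phi$ has the strictly increasing phase $\pi(\vartheta+\varphi)$. Its real and imaginary parts are therefore independent solutions, and $\psi\propto|\Phi|\sin\pi(\vartheta+\varphi-\gamma)$ for some real $\gamma$. After shifting $\gamma$ by an integer, the nodes in the strip satisfy

$$
\vartheta_x+\varphi(\vartheta_x)=x+\gamma.
$$

The first inequality in Eq. (A1) gives $\gamma=O(1)$.

For large $c_0$ and $c_0<\operatorname{Re}z<N-c_0$, the map $\vartheta\mapsto z+\gamma-\varphi(\vartheta)$ is a contraction of the disc $|\vartheta-z-\gamma|\le1/4$. Its fixed point $\Theta(z)$ is a uniform limit of holomorphic iterates and satisfies the third inequality. Uniqueness gives $\Theta(x)=\vartheta_x$. The finitely many small $N$ are covered by enlarging $c_0$ until their strips are empty.

### 3. Separated intervals

Take an integer $b\ge8(c_0+2)$. If $I$ and $J$ are both single points, we take $g$ constant. Equation (A1) gives $0\le G_{xy}\le F(\vartheta_y-\vartheta_x)\le\pi^2c_0^2/(2d^2)$.

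Otherwise, $d\ge b\max(|I|,|J|)$. Set $\vartheta=\Theta(c_I+|I|z)$ if $|I|>1$, and $\vartheta=\vartheta_x$ if $I=\{x\}$. Define $\vartheta'$ from $J$ and $z'$ in the same way. For $|z|,|z'|\le2$, separation keeps the arguments of $\Theta$ inside its strip. It also gives $|\vartheta-c_I|\le d/8$ and $|\vartheta'-c_J|\le d/8$.

We have $d\le c_J\pm c_I\le2(N-1)-d$. The real parts of $\vartheta'\pm\vartheta$ thus lie in $[3d/4,\ \pi/\kappa-3d/4]$, with no upper restriction if $\kappa=0$. Since $|\sin z|\ge|\sin\operatorname{Re}z|$, we obtain $|S(\vartheta'\pm\vartheta)|\ge3d/(2\pi)$.

Therefore $g=F(\vartheta'-\vartheta)-\chi F(\vartheta'+\vartheta)$ is holomorphic and bounded by $18/d^2$. This proves Eq. (3).

## Appendix B: Approximate rank of the matrix (18)

We bound the determinant of a submatrix from below. Choose integers $1\le p\le\Lambda\le(n-3)/2$ and put $r=2^p$. Restrict $a$ and $a'$ to numbers with the following base-4 digits: a leading 1 at a position $i\in[p,\Lambda]$, then $p$ digits equal to 0 or 1, then zeros. There are $Q=r(\Lambda-p+1)\le2^{\Lambda+1}$ such numbers, and $Q$ is even.

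All arguments $d$ of $S$ below lie in $(0,N)$. In this range, $2d/\pi\le S(d)\le d$ and $S(d)/d$ is nonincreasing.

Let $\mathcal C_{aa'}=1/S(1+2a+4a')$. The identity $\sin(\xi+\xi')=\cos\xi\cos\xi'(\tan\xi+\tan\xi')$ shows that $\mathcal C$ is a Cauchy matrix up to positive row and column factors. Borchardt's identity [21] states that the elementwise square of a Cauchy matrix has determinant equal to the determinant of that matrix times its permanent. Together with Cauchy's determinant formula, it gives

$$
\det\mathcal M=\det\mathcal C\ \operatorname{per}\mathcal C,\qquad\det\mathcal C=\prod_a\mathcal C_{aa}\prod_{a<a'}\Pi_{aa'}, \tag{B1}
$$

where

$$
\Pi_{aa'}=\frac{S(2a'-2a)\,S(4a'-4a)}{S(1+2a'+4a)\,S(1+2a+4a')}.
$$

Put $q=a/a'$. The monotonicity of $S(d)/d$ and $a\ge1$ imply

$$
\Pi_{aa'}\ge\frac{8(a'-a)^2}{(2a'+5a)(4a'+3a)}\ge(1-q)^2e^{-13q/4}. \tag{B2}
$$

Fix $a$, with leading position $i$. We sum $-\ln\Pi_{aa'}$ over $a'>a$ in two groups.

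If $a'$ has leading position $i'>i$, then $q\le\frac43\,4^{i-i'}\le\frac13$ and $-\ln\Pi_{aa'}\le25q/4$. There are $r$ such numbers for each $i'$. Their total contribution is at most $3r$.

If $a'$ has leading position $i$ and first differs from $a$ at position $i-k$, then $a'-a\ge\frac23\,4^{i-k}$. Hence $1-q\ge\frac12\,4^{-k}$ and $-\ln\Pi_{aa'}\le5+3k$. There are at most $r2^{-k}$ such numbers for each $k\ge1$. Their total contribution is at most $11r$.

Moreover, $\operatorname{per}\mathcal C\ge\prod_a\mathcal C_{aa}$ and $\mathcal C_{aa}\ge1/(1+6a)\ge2^{-2\Lambda-3}$. Equation (B1) now yields

$$
\det\mathcal M\ge\big(2^{-4\Lambda-6}e^{-14r}\big)^Q. \tag{B3}
$$

Suppose that $K+1\le Q/2$. The elements of $\mathcal M$ are below 1, so all its singular values are at most $Q$. By the approximation stated at Eq. (18), at least half of them are at most $Q\epsilon$. Thus $\det\mathcal M\le Q^Q\epsilon^{Q/2}$. Comparison with Eq. (B3) gives

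$$
L\le10\Lambda+41r+14. \tag{B4}
$$

For $200\le L\le2^{n/4}$, let $r$ be the largest power of two not exceeding $L/100$, and let $\Lambda=\lfloor\min\{L/20,(n-3)/2\}\rfloor$. Then $1\le p\le\Lambda/2$. The right side of Eq. (B4) is at most $0.91L+14<L$, which is a contradiction. Hence

$$
K\ge Q/2\ge r\Lambda/4=\Omega\big(L\min(n,L)\big).
$$

For $L<200$, the lower bound in Eq. (12) follows from $K\ge1$ by reducing $c$.
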